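# The Euler characteristic of coset posets in bounded rank and bounded multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is unknown whether the coset poset of a finite group can have reduced Euler characteristic zero. If it can, the vanishing is caused by a chief factor $S^n$ with $S$ nonabelian simple. We show that only finitely many such $S^n$ have $S$ of a given rank, and that only finitely many have a given multiplicity $n$ and $S$ not alternating. For each $n$, the alternating degrees that can occur have density zero.

## 1. Introduction

We study the Euler characteristic question left open by the work of Brown [3] and of Shareshian and Woodroofe [19]. All groups other than free and algebraic groups are finite. Write $\mathcal C(G)$ for the poset of cosets of proper subgroups of $G$. For $N\trianglelefteq G$, let $\mathcal C(G,N)$ consist of those cosets $Hx$ with $HN=G$.

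Let $S$ be a nonabelian simple group. Call $S^n$ *critical* if some group $G$ has a minimal normal subgroup $N\cong S^n$ with $\tilde\chi(\Delta\mathcal C(G,N))=0$. Any group with $\tilde\chi(\Delta\mathcal C(G))=0$ has a critical chief factor, and the question is equivalent to asking whether a critical group exists.

The *rank* of a group of Lie type is that of the ambient algebraic group. We give $A_m$ rank $m$, and the remaining simple groups rank $0$.

**Theorem 1.1.** *Let $k$ be a positive integer.*

1. *Only finitely many critical groups $S^n$ have $S$ of rank at most $k$.*
2. *Only finitely many critical groups $S^n$ have $n\le k$ and $S$ not alternating.*
3. *The number of $m\le x$ such that $A_m^n$ is critical for some $n\le k$ is $O(k^2x^{0.525}\log x)$.*

**Corollary 1.2.** *For each $k$ there is a constant $c(k)$ with the following property. If $G$ has no section isomorphic to $A_k$, and no nonabelian chief factor of order at most $c(k)$, then $\tilde\chi(\Delta\mathcal C(G))\ne0$.*

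For classical groups we have more precise information.

**Theorem 1.3.** *Suppose that $S^n$ is critical, where $S$ is classical of rank $r\ge20$ in characteristic $p$.*

1. *The prime $p$ divides $2(2n-1)(4n-1)$. It divides $2n-1$ unless $S$ is linear or orthogonal of plus type.*
2. *We have $n\ge cr/\log\log r$, for an absolute constant $c>0$.*

These theorems fall short of a full answer, since we do not prove that there are no critical groups.

### 1.1. History and motivation

Let $P_G(s)$ be Hall's Dirichlet polynomial, whose value at a positive integer $k$ is the probability that $k$ random elements generate $G$. Following an observation of Bouc, Brown [3] studied the identity $\tilde\chi(\Delta\mathcal C(G))=-P_G(-1)$, and found no group for which this number is zero. Shareshian and Woodroofe [19] proved that $\Delta\mathcal C(G)$ is never $\mathbb F_2$-acyclic. With Guralnick [9], they proved that it is never $\mathbb Q$-acyclic. Both papers record the nonvanishing of $P_G(-1)$ as open.

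For solvable groups, nonvanishing follows from work of Gaschütz [5]. The closest earlier results are those of Patassini. He treated $PSL_2(q)$ and the Suzuki and small Ree groups [16], and classical groups without graph automorphisms [17]. In [18] he treated families of alternating groups, including the degrees $p+j$ with $p>j$ prime and $3\le j\le35$, and some monolithic groups built from them. His results are explicit, and in the cases they cover they are not superseded by ours. Theorem 1.1 allows every almost simple group and every action on the simple factors, and its first part is uniform in $n$.

### 1.2. A brief description of the proof

We first show that a critical group forces a certain sum of $t$-th powers, with $t=2n$, to be divisible by a large power of $|S|$. This refines a reduction of Jiménez-Seral [12]. Following Patassini, we then compute that sum modulo powers of a suitable prime, using parabolic subgroups or subset stabilizers.

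For unbounded $t$ the valuations cannot be read off from a leading term. We control them by Diophantine approximation. The Subspace Theorem handles any one simple group. For all large fields at once, we adapt the form of Thue's method that Amoroso, Masser and Zannier [1] developed for equations, so that it applies to congruences. In high rank we use primitive prime divisors and primes in short intervals.

### 1.3. Further comments

**1.3.1.** The need for approximation is already visible for $PSL_3(q)$ with $p\ge5$. The relevant sum is
$$(1+q)^t(1+q+q^2)^t-2(1+q+q^2)^t+1.$$
After division by $q^2$, this is a $p$-adic analytic function of $t$ that is congruent to $t(t-1)$ modulo $p$. It therefore has a zero congruent to $1$, and its valuation is unbounded on even integers $t$ prime to $p$.

**1.3.2.** The Subspace Theorem is ineffective, so we cannot list the finite sets in Theorem 1.1. Apart from those sets, what remains is a sparse set of alternating degrees for each $n$, together with classical groups whose rank and multiplicity are both large.

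### 1.4. Contents of the paper

Section 2 sets up the congruences. Section 3 proves the theorems, subject to three propositions on almost simple groups. These are proved in Sections 4, 6 and 7. Section 5 contains the approximation result.

## 2. Preliminaries

We write $a_p$ for the $p$-part of an integer $a$, and $\mu$ for the Möbius function of a subgroup lattice.

### 2.1. Dirichlet polynomials

For $N\trianglelefteq G$, a *supplement* is a subgroup $H$ with $HN=G$. Set
$$P_{G,N}(s)=\sum_{HN=G}\mu(H,G)[G:H]^{-s}.$$
We use the following facts from [3].

- We have $P_G=P_{G/N}P_{G,N}$ and $\tilde\chi(\Delta\mathcal C(G,N))=-P_{G,N}(-1)$.
- If $k$ elements generate $G/N$, then uniformly random lifts of them generate $G$ with probability $P_{G,N}(k)$.
- If $N$ is an abelian minimal normal subgroup with $c$ complements, then $P_{G,N}(-1)=1-c|N|\ne0$.

Hence $P_G(-1)=0$ implies that $G$ has a critical chief factor.

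From now on, $X$ is an almost simple group with socle $S$, and
$$F_X(t):=P_{X,S}(1-t).$$
A positive even integer $t$ is *bad* for $X$ if $|S|^{\max(2,t/2)}$ divides $F_X(t)$.

### 2.2. Counting fixed points

For supplements $K,T$ to $S$ in $X$, let $m_K(T)$ be the number of fixed points of $T$ on $X/K$. The functions $m_K$, one for each conjugacy class, are linearly independent by triangularity. A *count* is an integer combination $\phi=\sum a_Km_K$. Put
$$\langle\phi\rangle_t=\sum a_K[X:K]^t.$$
If $\Omega$ is a finite $X$-set, then $T\mapsto|\Omega^T|$ is a count. For this count, $\langle\phi\rangle_t$ is the sum of $|\mathcal O|^t$ over the $X$-invariant $S$-orbits $\mathcal O$ in $\Omega$.

**Lemma 2.1.** *Let $\phi$ be a count with $\phi(X)=1$. Suppose that $D$ divides $[X:T]$ for every proper supplement $T$ with $\phi(T)\neq0$. Then $F_X(t)\equiv\langle\phi\rangle_t\pmod{D^t}$.*

*Proof.* By [11, Theorem 4.5], $[N_X(K):K]$ divides $\mu(K,X)$ whenever $KX'=X$. This applies to every supplement. Summing over conjugacy classes of supplements, we obtain a count
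$$\delta=\sum_K\frac{\mu(K,X)}{[N_X(K):K]}\,m_K.$$
It takes the value $1$ at $X$ and $0$ elsewhere, and $\langle\delta\rangle_t=F_X(t)$.

Write $\phi-\delta=\sum b_Km_K$. If $T$ is maximal subject to $b_T\ne0$, then $(\phi-\delta)(T)\ne0$. Thus $T$ is proper and $\phi(T)\neq0$. Every $K$ with $b_K\ne0$ lies in such a $T$, so $D$ divides $[X:K]$. ∎

### 2.3. Primitive prime divisors

For a prime $p$ and $M\ge3$, let $\Phi^*_M(p)$ be the largest divisor of $p^M-1$ that is prime to $p^i-1$ for all $1\le i<M$. Its prime divisors are congruent to $1$ modulo $M$. It differs from the cyclotomic value $\Phi_M(p)$ by a factor of at most $M$, so
$$\Phi_M^*(p)\ge p^{\varphi(M)}/(4M).\tag{2.1}$$

## 3. Proofs of Theorems 1.1 and 1.3

### 3.1. Reduction to almost simple groups

**Proposition 3.1.** *If $S^n$ is critical, then $2n$ is bad for some $X$ with socle $S$.*

*Proof.* Let $N=S_1\times\dots\times S_n$ be a minimal normal subgroup of $G$. Put $B=N_G(S_1)$, and let $\pi:B\to X\le\operatorname{Aut}(S_1)$ be the surjection given by conjugation. Let $\mathcal H$ be the set of supplements $H$ to $N$ with $\pi(H\cap B)=X$. We claim that
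$$P_{X,S}(n(s-1)+1)=\sum_{H\in\mathcal H}[G:H]^{-s}P_{H,H\cap N}(s).\tag{3.1}$$

Fix a surjection onto $G/N$ from a free group $\Gamma$ of large rank $k$, and let $\alpha:\Gamma\to G$ be a uniformly random lift. The preimage $\Gamma_1$ of $B/N$ is the fundamental group of the Schreier graph of $\Gamma$ on the $n$ factors. It is free of rank $n(k-1)+1$.

Conjugation attaches an isomorphism $S_i\to S_j$ to each edge of this graph. These $nk$ isomorphisms are independent, and each is uniform in a fixed coset of the inner automorphisms. Condition on the edges of a spanning tree. The other edges then show that $\pi\alpha|_{\Gamma_1}$ is a uniformly random lift of a fixed surjection $\Gamma_1\to X/S$.

At $s=k$, both sides of (3.1) are therefore the probability that $\pi\alpha(\Gamma_1)=X$. This holds for all large $k$, so (3.1) is an identity.

Now take $H\in\mathcal H$ with $H\ne G$. It permutes the factors transitively, and $\pi(H\cap N)$ is normal in $X$. There are two cases.

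- If $\pi(H\cap N)=S$, then $H\cap N$ is a product of $n'$ full diagonal subgroups, where $n'$ is a proper divisor of $n$. Such a product is self-normalizing in $N$.
- Otherwise $H\cap N=1$. Then $N_N(H)=C_N(H)$, which is trivial because $C_S(X)=1$.

In both cases $H$ has exactly $[G:H]$ conjugates, and $|S|^{\lceil n/2\rceil}$ divides $[G:H]$. At $s=-1$, its conjugacy class contributes a multiple of $[G:H]^2$ to (3.1). Hence
$$F_X(2n)\equiv P_{G,N}(-1)\pmod{|S|^{2\lceil n/2\rceil}}.$$
Since $2\lceil n/2\rceil\ge\max(2,n)$, the result follows. ∎

### 3.2. A single simple group

We use the following consequence of the Subspace Theorem, due to Evertse [4]. Fix $h$, a finite set $\Sigma$ of primes, and constants $c>0$ and $0\le\theta<1$. Then only finitely many coprime integer tuples $(x_0,\dots,x_h)$ have sum zero, have no vanishing proper nonempty subsum, and satisfy
$$\prod_i x_i'\le c\max_i|x_i|^\theta.$$
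Here $x_i'$ is the part of $|x_i|$ prime to $\Sigma$.

**Lemma 3.2.** *For each $X$, only finitely many $t$ are bad.*

*Proof.* Write $F_X(t)=\sum c_aa^t$, where the $a$ are distinct divisors of $|S|$, each $c_a$ is a nonzero integer, and $c_1=1$. If $F_X$ is constant, nothing is bad. Otherwise let $b>1$ be the largest $a$ that occurs.

Consider the tuple formed by $-F_X(t)$ and the terms $c_aa^t$. For large $t$ it has no vanishing proper subsum, and its largest entry has order $b^t$. Let $\Sigma$ be the set of primes dividing $|S|$. If $t$ is bad, then $\prod x_i'=O(b^t2^{-t/2})$. Evertse's theorem now applies. ∎

### 3.3. Families of simple groups

The rest of the paper proves the following three statements.

**Proposition 3.3.** *For each Lie type there is $q_0$ such that, if $S$ has that type and field parameter $q>q_0$, then no $t$ is bad for $X$.*

**Proposition 3.4.** *Let $S$ be classical of rank $r\ge20$ in characteristic $p$, and let $t$ be bad for $X$. Then $p$ divides $2(t-1)(2t-1)$, and $p$ divides $t-1$ unless $S$ is linear or orthogonal of plus type. Moreover, $t\gg r/\log\log r$.*

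**Proposition 3.5.** *The number of $m\le x$ for which a given $t$ is bad for some group with socle $A_m$ is $O(tx^{0.525}\log x)$.*

*Proof of Theorems 1.1 and 1.3 and Corollary 1.2.* We apply Proposition 3.1 throughout. By the Classification and Proposition 3.3, only finitely many $X$ of rank at most $k$ have a bad $t$. Lemma 3.2 then gives Theorem 1.1(1).

Proposition 3.4 gives Theorem 1.3. Thus a bound on $n$ bounds the rank of a non-alternating $S$, and Theorem 1.1(2) follows from Theorem 1.1(1). Summing Proposition 3.5 over $t\le2k$ gives Theorem 1.1(3).

Finally, the simple groups with no section $A_k$ have bounded rank, as one sees from their Weyl groups. This gives Corollary 1.2. ∎

## 4. Alternating groups of high degree

Here we prove Proposition 3.5. The congruence is the one behind [18]. The new point is that its leading coefficient is never zero.

**Lemma 4.1.** *For $j\ge1$ and $t\ge2$, there is an integer $e_j(t)$ with $1\le e_j(t)\le tj\,(j!)^{t+1}$ and the following property. If $p$ is prime, $3\le j<p$, and $t$ is bad for a group $X$ with socle $A_{p+j}$, then $p$ divides $e_j(t)$.*

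*Proof.* Put $m=p+j$. Let $\phi(T)$ be the sum of $(-1)^k$ over all chains $U_1\subset\dots\subset U_k$ of nonempty $T$-invariant subsets of $[m]$ of size at most $j$. The empty chain is included, so $\phi(X)=1$.

Let $T$ be a proper supplement of order divisible by $p$. It contains a $p$-cycle. If it were transitive, it would be primitive and would contain $A_m$ by Jordan's theorem. So $T$ is intransitive. The complement of the orbit containing the $p$-cycle is then the unique maximal invariant set of size at most $j$. Hence $\phi(T)=0$.

Lemma 2.1 gives $F_X(t)\equiv\Psi(p)\pmod{p^2}$, where
$$\Psi(z)=\sum_{A\subseteq[j]}(-1)^{|A|}\alpha_A(z)^t.$$
Here $\alpha_A(z)$ counts the chains in $[z+j]$ whose set of cardinalities is $A$. Equivalently, it counts the permutations of $[z+j]$ with all descents in $A$. It is a polynomial in $z$ with coefficients in $\frac1{j!}\mathbb Z$.

By inclusion–exclusion, $(-1)^j\Psi(z)$ counts the $t$-tuples of permutations whose descent sets have union $[j]$. A permutation with all descents in $[j]$ is determined by the set of its first $j$ letters and their pattern $u\in\operatorname{Sym}(j)$. It has no descent at $j$ exactly when that set contains $1,\dots,u(j)$. Therefore
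$$(-1)^j\Psi(z)=\sum_{(u_1,\dots,u_t)}\left[\binom{z+j}{j}^t-\prod_{a=1}^t\binom{z+j-u_a(j)}{j-u_a(j)}\right],$$
where the sum is over tuples of patterns whose descent sets have union $[j-1]$. This sum is nonempty.

Each summand vanishes at $z=0$. Its derivative there is
$$\sum_{a=1}^t\ \sum_{j-u_a(j)<i\le j}\frac1i>0.$$
So $e_j(t):=j!\,|\Psi'(0)|$ is a positive integer satisfying the stated bound. Since $\Psi(p)\equiv p\Psi'(0)\pmod{p^2}$, the lemma follows. ∎

*Proof of Proposition 3.5.* Let $x$ be large and put $J=3+(2x)^{0.525}$. Baker, Harman and Pintz [2] show that $[y-y^{0.525},y]$ contains $\gg y^{0.525}/\log y$ primes for all large $y$. So each $m\in(x,2x]$ has $\gg J/\log x$ representations $m=p+j$ with $p$ prime and $3\le j\le J$.

If $t$ is bad in degree $m$, then $p$ divides $e_j(t)$ for each of these representations. But each $e_j(t)$ has $O(tJ)$ prime divisors greater than $x/2$. There are thus $O(tJ^2)$ such pairs $(p,j)$ in all, and $O(tJ\log x)$ such degrees $m$. Sum over dyadic intervals. ∎

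## 5. Sums of powers of polynomials

The auxiliary construction and the zero estimate in this section follow [1].

**Theorem 5.1.** *Let $f_1,\dots,f_R\in\mathbb Z[z]$ be distinct polynomials with constant term $1$. Let $c_1,\dots,c_R$ be nonzero integers, and let $0<\varepsilon\le1/4$. There are $t_0$ and $a_0$ such that, for all integers $t\ge t_0$ and $a\ge a_0$,*
$$a^{\lceil\varepsilon t\rceil}\nmid c_1f_1(a)^t+\dots+c_Rf_R(a)^t.$$

*Proof.* We may assume $R\ge2$. The letter $C$ denotes constants depending only on the $f_i$, the $c_i$ and $\varepsilon$. Put
$$\Pi=\prod_i f_i,\qquad K=\lceil\varepsilon t\rceil,\qquad L=\Big\lceil\big(1+\tfrac1{2R}\big)K/R\Big\rceil.$$
For large $t$ we have
$$RL\le t/2,\qquad (R-1)L\le\big(1-\tfrac1{2R}\big)K+R.\tag{5.1}$$

By Siegel's Lemma there are $A_1,\dots,A_R\in\mathbb Z[z]$, not all zero, of degree less than $L$ and with coefficients bounded by $e^{Ct}$, such that $z^K$ divides $y:=\sum A_if_i^t$. Indeed, there are $K$ equations, with coefficients bounded by $e^{Ct}$, in at least $(1+\frac1{2R})K$ unknowns. Write $y_i=A_if_i^t$.

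For $\Lambda\subseteq[R]$, the Wronskian of $(y_i)_{i\in\Lambda}$ has the form
$$U_\Lambda\,\Pi^{-R^2}\prod_{i\in\Lambda}f_i^t.$$
Here $U_\Lambda\in\mathbb Z[z]$ has degree at most $|\Lambda|L+C$ and coefficients bounded by $e^{Ct}$.

*The $y_i$ are linearly independent.* Suppose first that some nonzero $y_i$ form a minimal dependent set. Omitting one or another of two indices $i,i'$ gives nonzero proportional Wronskians. Then $(f_i/f_{i'})^t$ is a rational function of degree at most $RL+C<t$. This is impossible, because $f_i/f_{i'}$ is not constant.

So $U_\Lambda\ne0$ for $\Lambda=\{i:A_i\ne0\}$. Replacing one column of the Wronskian by $y$ shows that $z^{K-R}$ divides $U_\Lambda$. Thus $|\Lambda|L\ge K-C$, and (5.1) forces $\Lambda=[R]$.

*Specialization.* Let $h$ be the order of vanishing of $U_{[R]}$ at $a$. Then $a^h$ divides the lowest nonzero coefficient of $U_{[R]}$, so
$$a^h\le e^{Ct}.\tag{5.2}$$
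For $a$ and $t$ large, we have $\Pi(a)\neq0$ and $h+R\le K$. For $0\le j<h+R$, set
$$b_{ji}=\Pi(a)^jf_i(a)^{-t}\,y_i^{(j)}(a)/j!.$$
These numbers have three properties.

First, they are integers, since $f_i^{t-j}$ divides $y_i^{(j)}/j!$ in $\mathbb Z[z]$. Using $|f_i(a)|\ge a^{\deg f_i}/2$ and then (5.2), we get
$$|b_{ji}|\le e^{Ct}a^{L+Cj}\le e^{Ct}a^{L+C},$$
with a larger $C$ in the last expression.

Second, the rows $(b_{ji})_i$ span $\mathbb Q^R$. Otherwise a nontrivial combination of the $y_i$ would vanish at $a$ to order at least $h+R$. The Wronskian would then vanish there to order greater than $h$.

Third,
$$\sum_ib_{ji}f_i(a)^t=\Pi(a)^jy^{(j)}(a)/j!\equiv0\pmod{a^{K-j}}.$$

Now suppose that $a^K$ divides $\sum c_if_i(a)^t$. Choose $R-1$ rows which, together with $(c_i)$, form a nonsingular matrix $M$. This matrix annihilates the vector $(f_i(a)^t)_i$ modulo $a^{K-h-R}$. As $f_1(a)$ is prime to $a$, that modulus divides $\det M$. Hence
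$$a^{K-h-R}\le|\det M|\le e^{Ct}a^{(R-1)L+C}.$$
By (5.1) and (5.2), we obtain $a^{K/(2R)-C}\le e^{Ct}$. This is false when $t$ and $a$ are large. ∎

## 6. Groups of Lie type over large fields

Here we prove Proposition 3.3. Standard facts about groups of Lie type can be found in [6].

Write $S=O^{p'}(\mathbf G^\sigma)$, where $\mathbf G$ is adjoint simple of rank $r$ with $\nu$ positive roots, and $\sigma$ is a Steinberg endomorphism. Normalize $q$ by $|S|_p=q^\nu$. For Suzuki and Ree groups $q$ is irrational, and we put $z=q^2$. Otherwise put $z=q$.

### 6.1. Parabolic subgroups

Let $W$ be the Weyl group of $\mathbf G$, with length function $|\cdot|$. The group $W^\sigma$ has Coxeter generators $s_i$, $i\in I$, and $X$ permutes $I$. The index of a standard parabolic subgroup $P_J$ is $\sum q^{|w|}$, summed over the $w\in W^\sigma$ with no descent in $J$. This is a polynomial in $z$ with constant term $1$.

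Call $(w_1,\dots,w_t)\in(W^\sigma)^t$ *covering* if every $X$-orbit on $I$ contains a descent of some $w_a$. Its *length* is $\sum|w_a|$. Let $Q_t$ be the sum of $q^{\mathrm{length}}$ over all covering $t$-tuples. By inclusion–exclusion,
$$\sum_J(-1)^{|(I\setminus J)/X|}[S:P_J]^t=\pm Q_t,\tag{6.1}$$
where $J$ runs over the $X$-invariant subsets of $I$.

**Lemma 6.1.** *Suppose that $D$ divides $[S:T]$ for every $T<S$ with $O_p(T)=1$. Then $F_X(t)\equiv\pm Q_t\pmod{D^t}$.*

*Proof.* For a supplement $T$, the $T$-invariant proper parabolic subgroups form a simplicial complex under reverse inclusion. Let $\phi(T)$ be minus its reduced Euler characteristic. Then $\phi$ is a count with $\phi(X)=1$, and $\langle\phi\rangle_t$ is the left side of (6.1).

By the Borel–Tits theorem and [20], this complex is homotopy equivalent to the poset of nontrivial $T$-invariant $p$-subgroups of $S$. If $O:=O_p(T\cap S)\ne1$, then $U\le UO\ge O$ contracts that poset, so $\phi(T)=0$. Now apply Lemma 2.1. ∎

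Let $\lambda$ be the sum of $|s_i|$ over representatives $i$ of the $X$-orbits on $I$. Then $\lambda\le r$, with the following exceptions. For ${}^2A_r$ with $r$ even, $\lambda=r+1$. For ${}^2B_2$, ${}^2G_2$ and ${}^2F_4$, $\lambda$ is $4$, $6$ and $6$ respectively.

**Lemma 6.2.** *Every covering tuple has length at least $\lambda$. Those of length $\lambda$ correspond to choices of one node from each $X$-orbit, together with a proper $t$-colouring of the induced subgraph of the Coxeter graph. For $t\ge2$, such tuples exist.*

*Proof.* An element $w$ with descent set $J$ satisfies $|w|\ge\sum_{i\in J}|s_i|$. Equality holds exactly when the $s_i$ with $i\in J$ commute and have product $w$. This gives the first two claims. The last holds because the Coxeter graph is a tree. ∎

### 6.2. Subgroups with trivial $p$-core

**Lemma 6.3.** *If $\mathbf H$ is a proper connected reductive subgroup of $\mathbf G$, of rank $r'$ and with $\nu'$ positive roots, then $\nu-\nu'\ge r'$ and $\nu-\nu'>r/2$.*

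*Proof.* A maximal torus of $\mathbf H$ has at most $\nu-\nu'$ pairs of opposite nonzero weights on $\operatorname{Lie}\mathbf G/\operatorname{Lie}\mathbf H$. If $\nu-\nu'<r'$, some nontrivial cocharacter of the torus kills all these weights. Comparing dimensions, $\mathbf H$ then contains the unipotent radicals of the two opposite parabolic subgroups of $\mathbf G$ defined by this cocharacter. These radicals generate $\mathbf G$, a contradiction.

This proves the first inequality, and also the second when $r'>r/2$. Every nonempty root system of rank at most $r'$ has fewer than $2r'^2$ positive roots. So if $r'\le r/2$, then $\nu'<r^2/2$, while $\nu\ge r(r+1)/2$. ∎

We use the theorem of Larsen and Pink [14, Theorems 0.5 and 0.6] in the following form. View $\mathbf G$ in its adjoint representation. There is a constant $B$, depending only on the root system, such that every finite subgroup $T$ satisfies one of these conditions:

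- $T$ lies in a proper closed subgroup defined by polynomials of degree at most $B$; or
- $(\mathbf G^\tau)'\le T\le\mathbf G^\tau$ for some Steinberg endomorphism $\tau$.

**Lemma 6.4.** *There is $C=C(r)$ such that every $T<S$ with $O_p(T)=1$ satisfies $[S:T]_p\ge q^{(\lambda+1)/2}/C$. In type $A_1$, this bound is to be replaced by $q^{1/2}/C$.*

*Proof.* We may assume that $|T|$ is large.

Suppose the second condition holds. Then $\sigma$ centralizes $O^{p'}(\mathbf G^\tau)$, so $\sigma=\tau^k$ by [6, Lemma 2.5.7]. Since $T\ne S$, we have $k\ge2$, and $[S:T]_p\ge q^{\nu(1-1/k)}$. This suffices in type $A_1$, and whenever $\nu\ge\lambda+1$. The other types are ${}^2A_2$, ${}^2B_2$ and ${}^2G_2$. For these, $\nu=\lambda\ge3$ and $k$ is odd, which again suffices.

Suppose the first condition holds. Let $\mathbf H_0$ be the intersection of all closed subgroups containing $T$ that are defined in degree at most $B$. We may take $\sigma$ to be a standard Frobenius map composed with a graph morphism. Then $\sigma^6$ is standard and stabilizes $\mathbf H_0$. The group $\bigcap_{i=0}^5\sigma^{-i}(\mathbf H_0)$ is proper and $\sigma$-stable, and contains $T$. It is defined in bounded degree, so has boundedly many components by Bézout's theorem.

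If its identity component is not reductive, then $T$ lies in a proper $\sigma$-stable parabolic subgroup. As $O_p(T)=1$, it embeds in the fixed points of a $\sigma$-stable Levi subgroup. In either case
$$|T|_p\le C|\mathbf H^\sigma|_p=Cq^{\nu'}$$
for some proper $\sigma$-stable connected reductive subgroup $\mathbf H$. We need $2(\nu-\nu')\ge\lambda+1$.

Outside the Suzuki and Ree types, this follows from Lemma 6.3. (When $r$ is even, that lemma gives $2(\nu-\nu')\ge r+2$.) For ${}^2F_4$ we have $\nu'\le16$, which suffices. For ${}^2G_2$ and ${}^2B_2$ we have $\nu'\le3$, and $\nu'$ is even because $q^{\nu'}$ is an integer. This settles ${}^2G_2$. For ${}^2B_2$, the value $\nu'=2$ would make $|\mathbf H^\sigma|$ divisible by $3$, whereas $|S|$ is prime to $3$. ∎

### 6.3. Proof of Proposition 3.3

Fix the type of $S$ and the action of $X$ on $I$. Let $q$ be large and suppose that $t$ is bad. Let $D$ be the least value of $[S:T]_p$ over $T<S$ with $O_p(T)=1$. By Lemma 6.1,
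$$\min\big(D^t,\ q^{\nu\max(2,t/2)}\big)\ \text{ divides }\ Q_t.\tag{6.2}$$

Lemma 6.4 gives $D\ge q^{1/3}$. So $z^{\lceil t/8\rceil}$ divides $Q_t$ if $t\ge24$. Collect equal polynomials in (6.1); the term with $J=I$ does not cancel. Theorem 5.1 now shows that $t$ is bounded independently of $q$.

For bounded $t$, Lemma 6.2 gives $Q_t\equiv a_tq^\lambda\pmod{zq^\lambda}$, where $a_t$ is a bounded positive integer. Hence $(Q_t)_p=O(q^\lambda)$. By Lemma 6.4, the divisor in (6.2) is $\gg q^{\lambda+1}$, except possibly when the type is $A_1$ and $t=2$. Outside that case we have a contradiction.

Finally, let $S=PSL_2(q)$ and $t=2$, with $q=p^f$. If $f=1$, then $D=p$ and $Q_2=p^2+2p$, contrary to (6.2).

If $f\ge2$, put $\Phi=\Phi^*_{2f}(p)$. This divisor of $q+1$ is prime to $6$, and is large by (2.1). Let $\Omega$ be the set of the $q(q-1)/2$ normalizers of nonsplit tori. By Dickson's list of subgroups, a proper subgroup of $S$ containing an element whose order divides $\Phi$ and exceeds $5$ lies in exactly one member of $\Omega$.

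Apply Lemma 2.1 with $\phi(T)=1-|\Omega^T|$ and $D=\Phi/\gcd(\Phi,5)$. It shows that $D^2$ divides
$$|\Omega|^2-1=(q+1)\cdot\frac{q-2}{2}\cdot(|\Omega|+1).$$
The last two factors are congruent to $-3/2$ and $2$ modulo $\Phi$. So $D^2$ divides $\Phi$, which is impossible when $\Phi>25$. ∎

## 7. Classical groups of high rank

Here we prove Proposition 3.4. Let $S$ have rank $r\ge20$ and natural module $V$ of dimension $d$ over $\mathbb F_{q^u}$. Here $q=p^f$, and $u$ is $2$ for unitary groups and $1$ otherwise. Assume that $t$ is bad for $X$.

### 7.1. The defining characteristic

**Lemma 7.1.** *If $T<S$ and $O_p(T)=1$, then $q^{r-1}$ divides $[S:T]$.*

*Proof.* Let $M$ be a maximal subgroup containing $T$. If $M$ is parabolic, then $T\cap O_p(M)=1$, and $|O_p(M)|\ge q^r$ by Lemma 6.3.

Otherwise, Liebeck's theorem [15, Theorem 4.1] says that $M$ is geometric, or has socle $A_{d+1}$ or $A_{d+2}$, or has order less than $q^{6d}$. The orders of geometric subgroups in [13, Chapter 4] give the following bounds.

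- If $M$ is reducible, or is an orthogonal subgroup of a symplectic group in characteristic $2$, then $[S:M]_p\ge q^{r-1}$.
- Every other geometric subgroup has $|M|_p\le q^{\nu/2+d}$.

In the nongeometric cases $|M|_p\le q^{6d}$. Since $r\ge20$, both $\nu/2-d$ and $\nu-6d$ are at least $r-1$. ∎

By Lemma 6.2, the number of covering tuples of length $\lambda$ is $tb$, where $b$ is as follows.

| Action of $X$ on $I$ | $b$ |
|---|---|
| trivial | $(t-1)^{\lvert I\rvert-1}$ |
| nontrivial, type $D_r$ | $2(t-1)^{r-2}$ |
| nontrivial, type $A_{2k}$ | $2(2t-1)^{k-1}$ |
| nontrivial, type $A_{2k+1}$ | $2(t-1)(2t-1)^{k-1}$ |

**Lemma 7.2.** *The integer $q$ divides $b$.*

*Proof.* Let the cyclic group of order $t$ rotate the covering tuples. A tuple whose stabilizer has order $k\ge2$ has length at least $k\lambda$. Its orbit therefore contributes a multiple of $(t/k)q^{k\lambda}$ to $Q_t$. As $k_p\le q^{k-1}$, this contribution is divisible by $t_pq^{\lambda+1}$. The same is true of every free orbit of tuples of length greater than $\lambda$. Thus
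$$Q_t\equiv tbq^\lambda\pmod{t_pq^{\lambda+1}}.$$
By Lemmas 6.1 and 7.1, and since $\nu\ge2(r-1)$, the number $Q_t$ is divisible by $q^{(r-1)t}$. This is a multiple of $t_pq^{\lambda+1}$. ∎

This proves the assertions about $p$ in Proposition 3.4. It also shows that $q\le(2t)^r$, and that $q$ is odd if $S$ is symplectic.

### 7.2. Subgroups containing primitive elements

Put $e=d-1$ if $S$ is linear, unitary with $d$ even, or orthogonal with $d$ odd. Otherwise put $e=d-2$. Set $\Phi=\Phi^*_{ufe}(p)$, and let
$$y=q^e\ \text{ (linear)},\qquad y=-q^e\ \text{ (unitary)},\qquad y=-q^{e/2}\ \text{ (otherwise)}.$$
Both $|S|$ and $y-1$ are equal to $\Phi$ times an integer prime to $\Phi$.

The group $S$ has a cyclic subgroup $Z$ of order $\Phi$. Identify $Z$ with its lift of the same order. Each $1\ne g\in Z$ gives the same decomposition $V=V_0\oplus V_1$, where $V_0=C_V(g)$ and $V_1$ is irreducible of dimension $e$. Let $\mathcal D$ be the set of $S$-conjugates of this decomposition.

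Call an element *large* if its order divides $\Phi$ and is either a prime greater than $2e+1$ or the square of a prime. The Sylow subgroups for primes dividing $\Phi$ are cyclic. So a subgroup of $S$ with no large element has index divisible by
$$D:=\Phi/\gcd\big(\Phi,(e+1)(2e+1)\big).$$

We use the main theorem of [8], as simplified in [7, Theorem 2.2]. In dimension greater than $9$, an irreducible linear group containing a large element satisfies one of the following:

- it has a normal subgroup $SL$, $SU$, $Sp$ or $\Omega$ on the natural module;
- it is defined over a proper subfield modulo scalars; or
- it preserves an extension field structure of degree dividing $\gcd(d,e)$.

Our choice of $\Phi$ excludes subfields. Extension fields occur only in degree $2$. In that case the linear subgroup of index at most $2$ is irreducible, since $e>d/2$, and the theorem applies again over $\mathbb F_{q^2}$. Comparing orders, every proper irreducible subgroup of $S$ with a large element has a normal subgroup $Y$ of one of these kinds:

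| $S$ | $Y$ | Condition |
|---|---|---|
| linear | $\Omega_d(q)$ | $dq$ odd |
| linear | $SU_d(\sqrt q)$ | $d$ even, $q$ a square |
| symplectic, or orthogonal of plus type | $SU_{d/2}(q)$ | $d/2$ even |
| orthogonal, $d$ even | $\Omega_{d/2}(q^2)$ | $qd/2$ odd |

At most one row applies to a given $S$. Let $\mathcal Y$ be the set of images in $S$ of these natural subgroups $Y$. Each $N_S(Y)/Y$ is solvable and has order prime to $\Phi$.

We now define incidence with a decomposition $V_0\oplus V_1\in\mathcal D$. A point is incident with it if it lies in $V_0$. In the linear case, the hyperplane $V_1$ is also incident with it. A group $Y\in\mathcal Y$ is incident with it if it is the decomposition of a conjugate of $Z$ lying in $Y$.

Let $\mathcal Z$ be the $X$-set of all objects incident with some decomposition. For $x\in\mathcal Z$, let $\mathcal D_x$ be the set of decompositions incident with $x$. By Sylow's theorem, the stabilizer $S_x$ is transitive on $\mathcal D_x$. Define a count
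$$\phi(T)=1-|\mathcal D^T|-\sum_{x\in\mathcal Z^T}\big(1-|\mathcal D_x^T|\big).$$

**Lemma 7.3.** *If $T$ is a proper supplement and $T_0=T\cap S$ contains a large element $g$, then $\phi(T)=0$.*

*Proof.* The decomposition $\omega=(V_0,V_1)$ of $g$ is the only member of $\mathcal D$ fixed by $g$. Every member of $\mathcal Z$ fixed by $g$ is incident with $\omega$. If $T_0$ fixes $\omega$, then so does $T$, and $\phi(T)=0$.

Otherwise $\phi(T)=1-|\mathcal Z^T|$. Since $T_0\trianglelefteq T$, it suffices to show that $T_0$ fixes exactly one member of $\mathcal Z$.

If $T_0$ is irreducible, this member is the last term $Y$ of its derived series.

Suppose that $T_0$ is reducible. In the linear case, it fixes exactly one of $V_0$ and $V_1$. It normalizes no $Y$, since $V_0=V_1^\perp$ for the form preserved by $Y$. In the other cases, taking perpendicular spaces shows that $T_0$ fixes exactly one point of $V_0$. It again normalizes no $Y$, since it would then fix the $\mathbb F_{q^2}$-span of that point, which is $V_0$. ∎

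By Lemma 2.1, $D^2$ divides
$$\langle\phi\rangle_t=1-|\mathcal D|^t+\sum_{\mathcal O}|\mathcal O|^t\,(n_{\mathcal O}^t-1).\tag{7.1}$$
Here $\mathcal O$ runs over the $X$-invariant $S$-orbits in $\mathcal Z$, and $n_{\mathcal O}=|\mathcal D_x|$ for $x\in\mathcal O$.

### 7.3. The first-order term

Say that $a$ has *slope* $s$ if $a\equiv1+s(y-1)\pmod{\Phi^2}$. Slopes add under multiplication. We will give explicit rational slopes $\operatorname{sl}(\cdot)$ for $|\mathcal D|$ and the $n_{\mathcal O}$, and explicit rational numbers $k_{\mathcal O}\equiv|\mathcal O|\pmod\Phi$. All denominators will be prime to $\Phi$. Then (7.1) is congruent to $t(y-1)E$ modulo $\Phi^2$, where
$$E=-\operatorname{sl}(|\mathcal D|)+\sum_{\mathcal O}k_{\mathcal O}^t\operatorname{sl}(n_{\mathcal O}).$$

Note that $|\mathcal O|\equiv|\mathcal O^Z|\pmod\Phi$. Indeed, a member of $\mathcal Z$ fixed by some $1\neq g\in Z$ is fixed by $Z$, because $Z$ is the only subgroup of order $\Phi$ in $C_S(g)$.

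**Lemma 7.4.** *We have $E\ne0$. Moreover, the numerator of $E$ has absolute value at most $q^{Ct}$, for an absolute constant $C$.*

*Proof.* **Groups with a form.** Take $k_{\mathcal O}=|\mathcal O^Z|$. These are positive integers with sum at most $q^6$. Indeed, $V_0$ has at most $q^2+1$ points, and a group $Y\ge Z$ is determined by a quadratic subfield of $\operatorname{End}_Z(V)=M_2(\mathbb F_q)\times\mathbb F_{q^e}$. Put
$$\alpha=\frac{y(y+1)}2,\qquad\beta=\frac{y(qy+1)}{q+1}.$$
Their slopes are $\frac32$ and $2-\frac1{q+1}$. The order formulas give the following table.

| $S$ | $\lvert\mathcal D\rvert$ |
|---|---|
| unitary, $d$ even | $\beta$ |
| orthogonal, $d$ odd | $\alpha$ |
| unitary, $d$ odd | $y\beta\,(q^2y-1)/(q^2-1)$ |
| symplectic | $y^2(q^2y^2-1)/(q^2-1)$ |
| orthogonal of minus type | $y\alpha\,(qy-1)/(q-1)$ |
| orthogonal of plus type | $\alpha\beta$ |

In the first two rows every $n_{\mathcal O}$ is $1$, so $E<0$. In the other rows, $n_{\mathcal O}$ is

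- $y^2$ for singular points;
- $\alpha$ for nonsingular points of an orthogonal space, and for orthogonal groups $Y$;
- $\beta$ for nonsingular points of a unitary space, and for unitary groups $Y$.

All these slopes are positive. In the third, fourth and fifth rows, $|\mathcal D|$ has slope less than $5$. The singular points form an $X$-invariant orbit with $k_{\mathcal O}\ge2$. So $E>-5+2\cdot2^t>0$.

In the last row $V_0$ is anisotropic, and
$$E=-\frac72+\frac1{q+1}+\frac32a+\kappa\Big(2-\frac1{q+1}\Big).$$
Here $\kappa$ is the sum of $k_{\mathcal O}^t$ over the orbits of unitary groups, and $a$ is the corresponding sum over the other orbits. If $\kappa=0$, then $E\notin\frac12\mathbb Z$. If $\kappa\ge2$, then $E>0$. If $\kappa=1$, then $E=\frac32(a-1)$, and only orbits of points contribute to $a$. Each of those has $k_{\mathcal O}=q+1$, or $k_{\mathcal O}=(q+1)/2$ with $q$ odd. So $a\ne1$.

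**Linear groups.** Here $|\mathcal D|=y(qy-1)/(q-1)$ has slope $2+\frac1{q-1}$. The points and the hyperplanes each have $k_{\mathcal O}=1$ and $n_{\mathcal O}=y$. These terms together contribute $-\kappa/(q-1)$ to $E$, where $\kappa=1$ if $X$ acts trivially on $I$ and $\kappa=2q-1$ otherwise. If $\mathcal Y$ is empty, we are done.

Otherwise $w=-q^{e/2}$ is an integer of slope $\frac12$. Up to scalars, $Z$ preserves $q^{e/2}-1\equiv-2\pmod\Phi$ nondegenerate forms of the relevant kind. The set $\mathcal Y$ splits into $c$ orbits of equal size, so we may take $k_{\mathcal O}=-2/c$. Let $c'\le c$ be the number of these orbits that are $X$-invariant.

If $Y$ is orthogonal, then $c=\gcd(d,q-1)$ is odd and $n_{\mathcal O}=w(w+1)/2$. Hence
$$E=-\frac{\kappa}{q-1}+\frac34c'\Big(\frac2c\Big)^t.$$
The second term is a $2$-adic integer and the first is not, so $E\neq0$.

If $Y$ is unitary, write $q=v^2$. Then $c=\gcd(d,v-1)$ and $n_{\mathcal O}=w(vw+1)/(v+1)$. The equation $E=0$ becomes
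$$2\kappa c^t=2^tc'(2v+1)(v-1).$$
The number $2q-1$ exceeds $c'$ and is prime to $2(2v+1)(v-1)$. So $\kappa=1$, and Lemma 7.2 shows that $p$ divides $t-1$. In particular $p$ is odd.

Every prime divisor of $2v+1$ divides $c$, and hence $v-1$. Therefore $2v+1=3^j$, where $j\ge3$ is odd because $v$ is odd. Now $(v-1)_3=c_3=3$, and comparing powers of $3$ gives $3^t=3^{j+1}(c')_3$. Thus $t-1<2j$.

On the other hand, $3^j-1=2v$ has a primitive prime divisor by Zsigmondy's theorem, and it must be $p$. So $p\equiv1\pmod{2j}$. This contradicts $p\mid t-1$.

In every case, the bound on the numerator is immediate from the formulas. ∎

*Completion of the proof of Proposition 3.4.* The number $D^2$ divides $t(y-1)$ times the numerator of $E$. Since $(y-1)/\Phi$ is prime to $\Phi$, Lemma 7.4 gives $D^2\le t\,\Phi\,q^{Ct}$. Therefore
$$\Phi\le(e+1)^2(2e+1)^2\,t\,q^{Ct}.$$
Put $M=ufe$. By (2.1), we obtain $\varphi(M)\ll f(t+\log e)$.

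We may assume $t\le r$. Then $q\le(2t)^r$ gives $M=O(r^3)$, so $\varphi(M)\gg fr/\log\log r$. It follows that $t\gg r/\log\log r$. ∎

## References

1. F. Amoroso, D. Masser and U. Zannier, *Bounded height in pencils of finitely generated subgroups*, Duke Math. J. 166 (2017).
2. R. C. Baker, G. Harman and J. Pintz, *The difference between consecutive primes, II*, Proc. London Math. Soc. 83 (2001).
3. K. S. Brown, *The coset poset and probabilistic zeta function of a finite group*, J. Algebra 225 (2000).
4. J.-H. Evertse, *On sums of S-units and linear recurrences*, Compositio Math. 53 (1984).
5. W. Gaschütz, *Die Eulersche Funktion endlicher auflösbarer Gruppen*, Illinois J. Math. 3 (1959).
6. D. Gorenstein, R. Lyons and R. Solomon, *The classification of the finite simple groups, Number 3*, Amer. Math. Soc., 1998.
7. R. Guralnick and G. Malle, *Products of conjugacy classes and fixed point spaces*, J. Amer. Math. Soc. 25 (2012).
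8. R. Guralnick, T. Penttila, C. Praeger and J. Saxl, *Linear groups with orders having certain large prime divisors*, Proc. London Math. Soc. 78 (1999).
9. R. Guralnick, J. Shareshian and R. Woodroofe, *Invariable generation of finite simple groups and rational homology of coset posets*, arXiv:2312.16319.
10. P. Hall, *The Eulerian functions of a group*, Quart. J. Math. 7 (1936).
11. T. Hawkes, I. M. Isaacs and M. Özaydin, *On the Möbius function of a finite group*, Rocky Mountain J. Math. 19 (1989).
12. P. Jiménez-Seral, *Coefficients of the probabilistic function of a monolithic group*, Glasgow Math. J. 50 (2008).
13. P. Kleidman and M. Liebeck, *The subgroup structure of the finite classical groups*, Cambridge Univ. Press, 1990.
14. M. Larsen and R. Pink, *Finite subgroups of algebraic groups*, J. Amer. Math. Soc. 24 (2011).
15. M. Liebeck, *On the orders of maximal subgroups of the finite classical groups*, Proc. London Math. Soc. 50 (1985).
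16. M. Patassini, *The probabilistic zeta function of $PSL(2,q)$, of the Suzuki groups ${}^2B_2(q)$ and of the Ree groups ${}^2G_2(q)$*, Pacific J. Math. 240 (2009).
17. M. Patassini, *On the (non-)contractibility of the order complex of the coset poset of a classical group*, J. Algebra 343 (2011).
18. M. Patassini, *On the (non-)contractibility of the order complex of the coset poset of an alternating group*, Rend. Semin. Mat. Univ. Padova 129 (2013).
19. J. Shareshian and R. Woodroofe, *Order complexes of coset posets of finite groups are not contractible*, Adv. Math. 291 (2016).
20. J. Thévenaz and P. Webb, *Homotopy equivalence of posets with a group action*, J. Combin. Theory Ser. A 56 (1991).
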